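# Lattice Models of Ion Conduction in the Thermodynamic Limit: Arrhenius Bounds and the Law of Coulomb Enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that Coulomb repulsion between mobile ions slows diffusion in the Random Energy Model (REM), with a super-Arrhenius cross term, and accelerates it in the Counter Ion Model (CIM). We derive rigorous results for the full many-particle dynamics at every concentration. In both models diffusion is never slower than Arrhenius, uniformly in the system size $L$, so the cross term cannot persist. In the CIM at weak coupling, the high frequency diffusion constant has the exact order $L^{-1/2}+\Gamma_{cat}^{1/3}$. The repulsion therefore turns an insulator into a conductor. For a Gaussian landscape with roughness exponent $\alpha$, the exponent $1/3$ becomes $\alpha/(2-\alpha)$. Strong repulsion suppresses diffusion in every landscape.

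## I. Introduction

The DC conductivity of most ion-conducting glasses is thermally activated. Two lattice gases are commonly used to study how disorder and Coulomb forces produce this behavior: the REM [1] and the CIM [2]. Reinisch and Heuer [3] compared them by Monte Carlo simulation at $L=20$. For the REM they obtained the fit

$$-\ln(6D_{DC})=a_1\sigma_r+a_2\Gamma_{cat}+a_3\sigma_r\Gamma_{cat},\qquad a_3>0. \tag{1}$$

Its last term grows as $T^{-2}$, in conflict with Ref. [4]. In the CIM they found that the repulsion first enhances diffusion and then reduces it, and they attributed the difference to the spatial correlation of the landscape. Novikov [5] later observed a similar contrast in simulations of organic materials.

The length scale that governs the CIM is known from the heuristic theory of nonlinear screening of Shklovskii and Efros [6]. Pryadko and Lin [7] treated weak mean-field screening in one dimension. Rigorous positivity of tracer diffusion is known for short-range lattice gases [8] and kinetically constrained models [9], and we use the path comparison method of those works. For continuum Coulomb gases there are equilibrium estimates based on induction over scales [10] and on superharmonicity [11], two ideas that we also borrow. We know of no earlier proof of size-independent transport laws for either model.

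Section II defines the models. Section III states and proves the results.

## II. Models and Analytical Details

### A. Common features

We place $N=cL^3$ cations, with $0<c<1$ fixed, on a periodic cubic lattice of unit spacing. The occupation numbers are $\eta_x\in\{0,1\}$. In units of $k_BT$,

$$H(\eta)=\langle V,\eta\rangle+\tfrac g2\langle\eta,G\eta\rangle .$$

Here $V$ is the static landscape and $G$ is convolution with the Ewald potential, with $G(0)=0$. In the notation of Ref. [3], $g=r_s\Gamma_{cat}$. Additive constants in $V$ are irrelevant. With site energies $E=V+gG\eta$, a rearrangement $\nu$ costs

$$H(\eta+\nu)-H(\eta)=\langle\nu,E\rangle+\tfrac g2\langle\nu,G\nu\rangle. \tag{2}$$

A cation jumps to each vacant neighbor at rate $q=\frac16\min(1,e^{-\Delta H})$. Let $\mu$ be the canonical Gibbs measure. The limits of $\langle r^2(t)\rangle/6t$ for $t\to0$ and $t\to\infty$ are $D_{AC}$ and $D_{DC}$. The first is a sum over bonds:

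$$D_{AC}=\frac1{18N}\sum_{xy}J_{xy},\qquad J_{xy}=\big\langle\eta_x(1-\eta_y)\min(1,e^{-\Delta H})\big\rangle_\mu .$$

The second is $(D_1+D_2+D_3)/3$, where by the standard variational formula [8]

$$D_i=\frac1{2N}\inf_F\sum_\eta\mu(\eta)\sum_{x:\eta_x=1}\ \sum_{\rm jumps}q\,(\Delta F)^2. \tag{3}$$

Here $x$ is the unwrapped position of a tagged cation, and $F(\eta,x)-x_i$ is periodic in $x$. Taking $F=x_i$ gives $D_{DC}\le D_{AC}$.

### B. Static disorder

In the **REM**, $V_x=\sigma\xi_x$, with independent standard Gaussians $\xi_x$ and $\sigma=\sigma_r$.

In the **CIM**, $V_x=-s\sum_yG(x-y-h)\,m_y$, with $h=(\frac12,\frac12,\frac12)$ and $s=r_s\Gamma_{stat}$. We let each cell hold an anion ($m_y=1$) independently with probability $c$, rather than fixing their total number.

A **rough Gaussian landscape** is stationary and centered, with spectral density $S(k)\asymp|k|^{-3-2\alpha}$ for $k\ne0$, where $0<\alpha<1$. At long wavelengths the CIM has such a spectrum with $\alpha=\frac12$.

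### C. Analytical settings

The letters $C$ and $\kappa$ denote large and small positive constants, and $\asymp$ means equality up to such constants. We write $\mathbb E$ for the disorder average and osc for maximum minus minimum. "With high probability" means with probability tending to one as $L\to\infty$ at fixed couplings.

We use the lattice Laplacian

$$4\pi(\mathcal Lu)_x=\tfrac13\sum_{|y-x|=1}(u_x-u_y)+\tfrac16\sum_{|y-x|=\sqrt2}(u_x-u_y).$$

Its symbol satisfies $4\pi\lambda(k)=k^2-k^4/12+O(k^6)$. Let $G_0$ be its inverse on functions of mean zero, extended by zero on constants. Let $G_\infty\geq0$ be its Green function on $\mathbb Z^3$. Both kernels are $O(1/(1+|x|))$, and $\nabla G_\infty=O((1+|x|)^{-2})$. Let $A$ average over the eight cells that touch a site.

**Lemma 1.** Up to additive constants, the kernels $G-G_0$ and $G(\cdot-h)-AG_0$ have $\ell^1$ norms bounded uniformly in $L$.

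*Proof.* By Ewald's formula, the lattice transforms of $G$ and $G(\cdot-h)$ at $k\neq0$ are values of $L$-independent periodic functions. The only exception is a bounded constant arising from $G(0)=0$. These functions are smooth apart from the poles $4\pi/k^2$ and $4\pi e^{-ik\cdot h}/k^2$.

Now $1/\lambda=4\pi/k^2+\pi/3+O(k^2)$, and $A$ has the symbol $e^{-ik\cdot h}(1-k^2/8+O(k^4))$. Both differences therefore have bounded second derivatives. In three dimensions this makes their Fourier coefficients absolutely summable. Periodization does not increase the $\ell^1$ norm. ∎

## III. Results

### A. Activation and enhancement

The first theorem allows $V$ to be the sum of independent REM and CIM landscapes, with $\sigma,s\ge0$.

**Theorem 1.** There are constants $C,\kappa_0>0$, depending only on $c$, such that the following hold with high probability.

(a) For every $g>0$,
$$-\ln D_{DC}\le C\big[\sigma+g+s^{4/3}g^{-1/3}+\ln(2+1/g)\big].$$

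(b) In the REM with $1\le g\le\kappa_0\sigma$, also $-\ln D_{DC}\ge\sigma/40$.

On cooling, $\sigma$, $g$ and $s$ are all proportional to $1/T$. Part (a) thus gives $-\ln D_{DC}=O(1/T)$ in the infinite system. Equation (1) with $a_3>0$ can describe only a limited parameter range. In the regime of part (b), $-\ln D_{DC}\asymp\sigma$.

**Theorem 2.** Consider a rough Gaussian landscape, or the CIM with fixed $s>0$ and $\alpha=\frac12$. Uniformly in $0\le g\le g_0$ and $L\ge L_0$,

$$\mathbb E D_{AC}\asymp L^{-\alpha}+g^{\alpha/(2-\alpha)}.$$

If instead $V$ is stationary and $\mathbb E|V_x|$ is bounded uniformly in $L$, as in the REM, then $\mathbb ED_{AC}\asymp1$. The constants, $g_0$ and $L_0$ depend on $c$ and on the parameters of the landscape.

In the CIM the repulsion therefore multiplies the hopping rate by a factor of order $1+L^{1/2}\Gamma_{cat}^{1/3}$. In the REM the factor is bounded.

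**Theorem 3.** For every landscape, $g\geq2$ and $L\ge L_0(g)$,
$$D_{DC}\le D_{AC}\le C(\ln g/g)^{1/3}.$$

Together, the theorems establish the non-monotonicity seen in the CIM. In the infinite system both diffusion constants vanish at $g=0$, are positive for every $g>0$, and tend to zero as $g\to0$ and as $g\to\infty$.

### B. Proof of Theorem 1

We show that screening keeps the potential flat in most cubes, and that cations can exchange places there at bounded energy cost.

Set $\Phi=gG_0\eta-sAG_0m$, and let $\bar m$ be the spatial mean of $m$. By Lemma 1,

$$E_x=\Phi_x+\sigma\xi_x+O(g+s)+\text{const},\qquad \mathcal L\Phi=g(\eta-c)-s(Am-\bar m). \tag{4}$$

We choose, in this order, $\delta$ small, $\varepsilon$ much smaller, $b$ large and $C_0$ large, all depending only on $c$. Let $R$ be the least multiple of 4 above

$$C_0\big[1+(\sigma/g)^{1/2}+(s/g)^{2/3}+(g^{-1}\ln(2+1/g))^{1/2}\big].$$

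Then $gR^2$ is comparable to the bracket in part (a). For $r\ge R$, each of $1$, $gr$, $\sigma$, $sr^{1/2}$ and $\ln r$ is an arbitrarily small fraction of $gr^2$ when $C_0$ is large.

**Step 1: sound cubes.** Consider cubes $Q=Q(v,r)=v+[-r,r)^3$ with $r=2^jR\le L/100$. Call $Q$ *sound* if three conditions hold.

(i) The function $U=-sG_\infty[1_Q(Am-c)]$ has $\operatorname{osc}_QU\le\varepsilon gr^2$.

(ii) There is a face-connected union $W\subset Q$ of $2\times2\times2$ blocks, with $|\xi_x|\le b$ on $W$ and $|Q\setminus W|\le\varepsilon r^3$.

(iii) No occupied $y$ and vacant $z$ in $Q$ have $E_y-E_z>\varepsilon gr^2$.

For cubes at mutual distances at least 2, the joint law of disorder and configuration satisfies

$$\operatorname{Prob}(\text{all are unsound})\le\prod_i e^{-\gamma4^{j_i}}, \tag{5}$$

where $\gamma\to\infty$ as $C_0\to\infty$. We check the three conditions in turn.

For (i), we have $\|G_\infty(x-\cdot)-G_\infty(x'-\cdot)\|_2^2\le C|x-x'|$. By Hoeffding's inequality, the increments of $U$ are sub-Gaussian on the scale $s|x-x'|^{1/2}$. Dudley's tail bound [12] then shows that $\operatorname{osc}_QU>Csr^{1/2}(1+u)$ has probability at most $2e^{-u^2}$. So (i) fails with probability at most $e^{-\gamma8^j}$.

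For (ii), we apply to the blocks a theorem of Deuschel and Pisztora [13]. For each $\varepsilon'>0$, site percolation of sufficiently high density in a large box of side $r$ has a cluster of more than $(1-\varepsilon')r^3$ sites, except with probability $e^{-\kappa r^2}$. Conditions (i) and (ii) are independent between the cubes.

For (iii), fix the disorder and a violating pair $y_i,z_i$ in each of several cubes. Move all these cations at once, so that $\nu=\sum_i(\delta_{z_i}-\delta_{y_i})$. Thomson's principle, with a unit current along a path inside each cube, gives $\langle\nu,G_0\nu\rangle\le C\sum r_i$. By Eq. (2) and Lemma 1, the move lowers $H$ by at least $\sum(\varepsilon gr_i^2-Cgr_i)$. The map $\eta\mapsto\eta+\nu$ is injective. Summing over the choices of pairs bounds the $\mu$-probability by

$$\prod_i Cr_i^6e^{-\varepsilon gr_i^2+Cgr_i}\le\prod_i e^{-\varepsilon gr_i^2/2}. \tag{6}$$

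This proves Eq. (5).

**Step 2: screening.** With high joint probability,

$$s|\bar m-c|\le\varepsilon g,\qquad\operatorname{osc}\Phi\le2L. \tag{7}$$

Indeed, $\bar m\to c$, and $\operatorname{osc}V=o(L)$ by sub-Gaussian tails and a union bound. The function $gG_0\eta$ has its maximum at an occupied site and its minimum at a vacant one. Finally, an occupied $y$ and a vacant $z$ with $E_y-E_z>L$ exist with $\mu$-probability at most $L^6e^{-L+Cg}$.

Assume Eq. (7). We claim that for a sound cube,

$$\operatorname{osc}_{Q(v,r)}\Phi\le\delta gr^2\quad\Longrightarrow\quad\operatorname{osc}_{Q(v,r/2)}\Phi\le\delta g(r/2)^2. \tag{8}$$

Put $\Psi=\Phi-U$, $Y=gG_\infty1_{Q\setminus W}$ and $\vartheta=\min(c,1-c)$. In $Q$ we have

$$|\mathcal L\Psi-g(\eta-c)|\le\varepsilon g,\qquad 0\le Y\le C\varepsilon^{2/3}gr^2.$$

For $x\in Q(v,r/2)$, maximize $\Psi-Y-\vartheta g|\cdot-x|^2$ over $Q$. On the boundary the paraboloid exceeds $\vartheta gr^2/9$, so the maximum lies at an interior site $y$. Since $\mathcal L|x|^2=-3/2\pi$, at that site

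$$0\le\eta_y-c+\varepsilon-1_{\{y\notin W\}}+\vartheta/2 .$$

Hence $y$ is occupied, $y\in W$, and $\Psi_x\le\Psi_y+\max Y$.

Likewise, minimizing $\Psi+Y+\vartheta g|\cdot-x'|^2$ yields a vacant $z\in W$ with $\Psi_{x'}\ge\Psi_z-\max Y$. Conditions (i)–(iii) and Eq. (4) give $\Psi_y-\Psi_z\le3\varepsilon gr^2$. Therefore $\Phi_x-\Phi_{x'}\le C\varepsilon^{2/3}gr^2$, which proves Eq. (8).

Call $v$ *good* if $Q(v,r)$ is sound at all the scales $r$ considered. At the largest scale, Eq. (7) supplies the hypothesis of Eq. (8). By induction, a good $v$ has

$$\operatorname{osc}_{Q(v,R)}\Phi\le\delta gR^2.$$

Summing $\mathcal L\Psi$ against a smooth cutoff in $Q(v,R/2)$ shows that the weighted mean of $\eta-c$ there is $O(\delta)$. This cube therefore contains at least $\kappa R^3$ cations and $\kappa R^3$ vacancies, with $\kappa$ depending on $c$ alone.

**Step 3: exchange of cations.** Let $v$ be good, let $W_v$ be the set from (ii) at scale $R$, and let $x,y\in W_v$ be occupied. We construct a sequence of jumps in $W_v$ from the tagged state $(\eta,x)$ to $(\eta,y)$.

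The set $W_v$ contains a vacancy and stays connected when any one site is deleted. So, with the tagged cation at rest, we can empty any other occupied site and fill any vacant site. To do so, join the two sites by a path avoiding the tag. Move the last cation on the path to its end, move the preceding cation to the site just vacated, and continue. During this *transfer*, the occupation differs from its initial value on at most four sites.

Now take a path $x=x_0,\dots,x_n=y$ in $W_v$. Put $\eta^i=\eta$ if $x_i$ is occupied in $\eta$, and $\eta^i=\eta-\delta_x+\delta_{x_i}$ otherwise. To pass from $(\eta^i,x_i)$ to $(\eta^{i+1},x_{i+1})$:

1. Empty $x_{i+1}$ by a transfer, if necessary.
2. Let the tagged cation jump.
3. Reach $\eta^{i+1}$ by at most four further transfers.

This takes at most $CR^6$ jumps in all. Every intermediate occupation differs from $\eta$ on a bounded number of sites of $W_v$. By Eqs. (2) and (4), its energy is at most $H(\eta)+CgR^2$.

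Introduce a periodic grid of $M^3$ vertices with spacings between $R/4$ and $R/2$. For each good vertex choose a cation $x_v\in Q(v,R/2)\cap W_v$. Call a grid edge $vv'$ good if both ends are good. For such an edge, $Q(v,R/2)\cap W_v\cap W_{v'}$ contains a cation. Two of the above sequences then connect $(\eta,x_v)$ to $(\eta,x_{v'})$.

Each jump used has weight $\mu q\ge e^{-CgR^2}\mu(\eta)$. It is used for at most $R^C$ choices of $\eta$ and of the edge, because $\eta$ is recovered by changing a bounded number of sites near the tag. Applying Cauchy–Schwarz along the sequences in Eq. (3) gives

$$D_1\ge\frac{e^{-CgR^2}}{L^3}\inf_F\sum_\eta\mu(\eta)\sum_{vv'\ \rm good}\big[F(\eta,x_v)-F(\eta,x_{v'})\big]^2, \tag{9}$$

where $\eta$ is restricted to Eq. (7).

**Step 4: percolation.** Put $n=\lfloor M/2\rfloor$ and fix at most $2n$ vertices in a grid plane. Suppose that at least $n/8$ of them are not good. Each of these is the center of an unsound cube.

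Select cubes greedily by decreasing size, keeping mutual distances at least 2. The selected cubes, enlarged threefold, cover all the vertices that are not good. Each covers at most $C4^j$ vertices of the plane, so $\sum4^{j_i}\ge\kappa n$. By Eq. (5), this event has probability at most

$$e^{-\kappa\gamma n/2}\Big(1+\sum_je^{-\gamma4^j/2}\Big)^{2n}. \tag{10}$$

There are at most $CM^33^n$ self-avoiding dual paths of length $n$ in the grid planes. For large $\gamma$, with high probability, every one of them crosses at least $n/2$ good edges.

Unwrap a plane containing direction 1 into a cylinder. Set $u(v)=F(\eta,x_v)$ at good vertices and $u(v)=v_1$ elsewhere. Then $u(v+Le_1)=u(v)+L$. The boundary of each set $\{u\le t\}$ contains a dual circuit around the cylinder, and so cuts at least $n/2$ good edges.

Integrating over $0\le t<L$ gives $\sum_{\rm good}|\nabla u|\ge Ln/2$ per period. By Cauchy–Schwarz, $\sum_{\rm good}|\nabla u|^2\ge\kappa L^2$. We sum over the $M$ parallel planes and insert the result in Eq. (9). With high probability over the disorder, the events used have $\mu$-probability at least $\frac12$. Hence $D_1\ge e^{-CgR^2}$, which proves (a).

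**Step 5: part (b).** Here $R^2\asymp\sigma/g$. Call a bond *soft* if $|\xi_x-\xi_y|\le1/10$. A given self-avoiding path of $\ell$ bonds is soft with probability at most $0.08^\ell$, and at most $6\cdot5^{\ell-1}$ such paths start at a site.

Call a grid vertex $v$ *regular* if two conditions on the disorder hold:

- At every scale, $Q(v,r)$ has at most $\varepsilon r^3$ sites with $|\xi_x|>b$.
- $Q(v,R)$ contains no self-avoiding soft path of at least $R/5$ bonds.

These conditions fail at scale $j$ with probability at most $e^{-\gamma8^j}$. The covering argument of Step 4 therefore works in three dimensions. With high probability, half the vertices of every self-avoiding grid path with $n$ vertices are regular.

Step 2 did not use the connectedness of $W$. So by Eq. (6), a regular $v$ has $\operatorname{osc}_{Q(v,R)}\Phi\le\delta gR^2$, except with $\mu$-probability $2e^{-\sigma}+o(1)$. Since $|\mathcal L\Phi|\le g$, the interior gradient estimate then gives

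$$|\nabla\Phi|\le CgR\le C\kappa_0^{1/2}\sigma\quad\text{in }Q(v,3R/4).$$

Call the non-soft bonds of these smaller cubes *blocked*. For small $\kappa_0$, a jump across a blocked bond has $|\Delta H|\ge\sigma/20$ outside the exceptional event. Detailed balance gives $J_{xy}\le Ce^{-\sigma/20}$.

A lattice path from $x_i=0$ to $x_i=L$ visits a chain of at least $n$ distinct grid cells. It meets a blocked bond near each regular vertex, so it contains at least $d_0=\kappa L/R$ blocked bonds. Let $d(x)$ be the least number of blocked bonds on a path in this slab from the plane $x_i=0$ to $x$. The trial function $F=L\min(1,d/d_0)$ in Eq. (3) changes only across blocked bonds, and by at most $CR$. Therefore

$$D_i\le CR^2e^{-\sigma/20}\le e^{-\sigma/40}.\qquad∎$$

### C. Proof of Theorem 2

We first reduce the problem, with a controlled error, to a self-consistent one. We then count the sites near the Fermi level. Constants may now depend on the landscape parameters.

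**Step 1: the self-consistent profile.** Let $f$ minimize the strictly convex functional

$$\langle V,f\rangle+\tfrac g2\langle f,G_0f\rangle+\sum_x[f_x\ln f_x+(1-f_x)\ln(1-f_x)]$$

subject to $\sum f_x=N$. Then

$$f=\frac1{1+e^{\varphi}},\qquad\varphi=V+\psi,\qquad\mathcal L\psi=g(f-c).$$

Put $\chi=f(1-f)$ and $\bar\chi=\mathbb E\chi_x$. We need two properties.

*Comparison.* Changing $V$ by $e$ changes $\varphi$ by at most $2\|e\|_\infty$. To see this, denote the new solution by primes. At a maximum of $\psi'-\psi$ we have $f'\ge f$, so $\psi'-\psi\le\|e\|_\infty$. The minimum is treated symmetrically. For $g=0$, $\psi'-\psi$ is constant, and we use any site with $f'\ge f$. Thus bounded changes of $V$ change $f$, $1-f$ and $\chi$ by bounded factors.

*Response.* Differentiation gives $\delta f=-\Pi\,\delta V$, where

$$\langle v,\Pi v\rangle=\max_{\sum a_x=0}\Big[2\langle v,a\rangle-\sum_x\frac{a_x^2}{\chi_x}-g\langle a,G_0a\rangle\Big]. \tag{11}$$

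In particular, $0\le\Pi\le\chi$ and $\Pi\le\mathcal L/g$ as operators.

**Step 2: return to the Gibbs measure.** Define

$$j_{xy}=\min\{f_x(1-f_y),\,f_y(1-f_x)\},\qquad\Omega=gL^3+\ln L.$$

For every landscape and $g\le1$, we claim

$$\kappa\sum j_{xy}-C\Omega\le\sum J_{xy}\le C\sum j_{xy}+C\Omega. \tag{12}$$

Let $\mu_0$ be the product measure with means $f_x$, and put $B=\langle\eta-f,G_0(\eta-f)\rangle\geq0$. By Lemma 1,

$$\mu=Z^{-1}\mu_0\,1_{\{\sum\eta=N\}}\,e^{-gB/2+O(gL^3)}.$$

Under $\mu_0$, $B$ has mean at most $CL^3$ and variance at most $CL^4$. The particle number has the integer mean $N$, which is therefore its mode [14] and has probability at least $\kappa L^{-3/2}$. Chebyshev's inequality now gives $\ln Z\ge-C\Omega$. Hence the relative entropy obeys

$$S(\mu|\mu_0)+\tfrac g2\langle B\rangle_\mu\le C\Omega.$$

The energy of a jump $x\to y$ is $\varphi_y-\varphi_x+O(g)$ plus the increment of $gG_0(\eta-f)$. The squares of these increments sum to at most $Cg^2B$. So the mean number of bonds with an increment larger than one in modulus is at most $C\Omega$. On all other bonds the acceptance probability is comparable to $\min(1,e^{\varphi_x-\varphi_y})$.

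Split the bonds into nine families of disjoint bonds. For each family,

$$X=\sum\eta_x(1-\eta_y)\min(1,e^{\varphi_x-\varphi_y})$$

is, under $\mu_0$, a sum of independent variables in $[0,1]$ with mean $\sum j_{xy}$. The inequality $\pm\langle X\rangle_\mu\le S(\mu|\mu_0)+\ln\langle e^{\pm X}\rangle_{\mu_0}$ proves Eq. (12).

Next put $w=\mathbb E[V_x(c-f_x)]$. We have $\langle\psi,f-c\rangle\ge0$ and $\varphi(c-f)\ge\vartheta|\varphi|-1$, so

$$w\ge\vartheta\,\mathbb E|\varphi_x|-1. \tag{13}$$

If $\mathbb E|V_x|$ is bounded, so is $\mathbb E|\varphi_x|$. Since $j_{xy}\ge\frac14e^{-|\varphi_x|-|\varphi_y|}$, Jensen's inequality and Eq. (12) prove the second assertion of the theorem.

For the first assertion, redefine $R$ as the largest power of two with $R\le L/100$ and $gR^2\le R^\alpha$. Then

$$R^{-\alpha}\asymp L^{-\alpha}+g^{\alpha/(2-\alpha)}.$$

Because $\alpha<1$, this dominates $\Omega/L^3$. It remains to prove $\mathbb Ej_{xy}\asymp\bar\chi\asymp R^{-\alpha}$.

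Write $V=\sum_y\omega_yK_y$, with $K_y=K(\cdot-y)$ and independent centered $\omega_y$. In the Gaussian case $\hat K=\sqrt S$. In the CIM, Lemma 1 and comparison let us take $K=-sAG_0$ and $\omega=m-c$. Then $\|K\|_\infty$ and $\|\mathcal LK\|_1$ are bounded.

**Step 3: $\mathbb Ej_{xy}\asymp\bar\chi$.** The upper bound follows from $j_{xy}\le(\chi_x\chi_y)^{1/2}$. For the lower bound we first show

$$\langle\mathcal L\varphi,c-f\rangle\le\langle\mathcal LV,c-f\rangle,\qquad \mathbb E\langle\mathcal LV,c-f\rangle\le CL^3\bar\chi. \tag{14}$$

The first inequality follows from the equation for $\psi$. In the Gaussian case, integration by parts bounds the average by $\bar\chi\sum_k\lambda S\le CL^3\bar\chi$. Here we used that $\mathbb E\Pi$ is translation invariant and at most $\bar\chi$. In the CIM, flipping one $m_y$ changes each $f_x$ by at most $C\chi_x$, by comparison. The average is then at most $CL^3\|\mathcal LK\|_1\bar\chi$.

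The left side of Eq. (14) is a sum over pairs, with positive weights, of terms $(\varphi_x-\varphi_y)(f_y-f_x)\geq0$. With $d=|\varphi_x-\varphi_y|$, such a term is at least $\chi_xd(1-e^{-d})\ge\chi_x(d-1)$. Hence $\mathbb E[\chi_xd]\le C\bar\chi$ on every bond. Since $j_{xy}\ge\chi_xe^{-d}$, Jensen's inequality with weight $\chi_x$ gives $\mathbb Ej_{xy}\ge\kappa\bar\chi$.

**Step 4: $\bar\chi\ge\kappa R^{-\alpha}$.** Let $\zeta\ge0$ be a smooth bump of radius $r=\kappa_1R$ and total mass one. Then

$$r^2\langle\zeta,\mathcal LV\rangle=r^2\langle\mathcal L\zeta,\varphi\rangle-gr^2\langle\zeta,f-c\rangle.$$

The modes with $|k|\asymp1/r$ give the left side a variance of at least $\kappa r^{2\alpha}$. Its fourth moment is at most $C$ times its squared variance, so its mean modulus is at least $\kappa r^\alpha$. The right side has mean modulus at most $C\mathbb E|\varphi_x|+\kappa_1^{2-\alpha}r^\alpha$. Choosing $\kappa_1$ small and using Eq. (13), we obtain $w\ge\kappa R^\alpha$.

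We now bound $w$ from above, using

$$\partial_{\omega_y}\langle K_y,c-f\rangle=\langle K_y,\Pi K_y\rangle.$$

In the Gaussian case we integrate by parts. In the CIM we integrate this identity between the two values of $\omega_y$, which changes $\chi$ only by a bounded factor. Split $K$ at a wave number $k_0$. Use $\Pi\le\mathcal L/g$ on the low part and $\Pi\le C\chi$ on the high part. This gives

$$w\le\frac C{gL^3}\sum_{0<|k|<k_0}\lambda S+\frac{C\bar\chi}{L^3}\sum_{|k|\ge k_0}S\le\frac{Ck_0^{2-2\alpha}}g+C\bar\chi k_0^{-2\alpha}.$$

Take $k_0=\kappa_2/R$ with $\kappa_2$ small. If $2R>L/100$, the first sum is empty. Otherwise $1/g\le4R^{2-\alpha}$, and the first term is at most $C\kappa_2^{2-2\alpha}R^\alpha\le w/2$. In both cases $\bar\chi\ge\kappa R^{-\alpha}$.

**Step 5: $\bar\chi\le CR^{-\alpha}$.** We must exclude dense clusters of sites near the Fermi level. We combine the construction of Frostman's lemma with a two-parameter averaging argument in the spirit of Minami [15].

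Divide a cube $Q_R$ of side $R$ dyadically, and put $\theta_r=Rr^{2-\alpha}$. Call $a\ge0$ *admissible* if it gives mass at most $\theta_r$ to every dyadic cube of side $r$. Let $T(Q)$ be the largest mass of an admissible $a\le\chi$ on $Q$. Then $T(\{x\})=\chi_x$, and for $Q$ of side $r$,

$$T(Q)=\min\Big\{\theta_r,\sum_{\text{children }Q'}T(Q')\Big\}.$$

Call $Q$ *saturated* if $T(Q)=\theta_r$. Mass is lost in the recursion only at saturated cubes, so

$$\sum_{x\in Q_R}\chi_x\le\theta_R+8\sum_{Q\ \rm saturated}\theta_r.$$

We shall prove

$$\operatorname{Prob}(Q\text{ is saturated})\le C(r/R)^2. \tag{15}$$

This gives $\bar\chi\le R^{-\alpha}+C\sum_{r\ \rm dyadic}r^{1-\alpha}/R\le CR^{-\alpha}$, as required. Saturation forces $\theta_r\le r^3$, so we may assume $r\ge R^{1/2}$.

Split a saturated $Q$ into $128^3$ equal subcubes. Each carries at most $1/128$ of the mass. Choose the heaviest and discard those touching it, then repeat twice. At most 54 subcubes are removed before the third choice. We obtain three non-touching subcubes $Q_1,Q_2,Q_3$ carrying admissible $a_i\le\chi$, which we scale down to equal masses $\kappa\theta_r$.

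There are boundedly many triples, so fix one. For $b\ge1$, let $\mathcal A_b$ be the set of landscapes for which such $a_i$ exist with $a_i\le b\chi$. For $i=1,2$, choose a bump $v_i$, smooth on the scale $r$, that equals $r^\alpha$ on $Q_i$ and vanishes on the other two subcubes.

Admissibility gives

$$\max_x\sum_y|G_0(x-y)|\,a_i(y)\le C\theta_r/r,$$

and we have $g\theta_r/r\le1$. For $u\in\mathbb R^2$, insert into Eq. (11) a small multiple of

$$a=r^\alpha[u_1(a_1-a_3)+u_2(a_2-a_3)].$$

For landscapes in $\mathcal A_b$ this yields

$$\langle u\cdot v,\Pi\,u\cdot v\rangle\ge\kappa r^{2\alpha}\theta_r|u|^2. \tag{16}$$

Fix $V$ and consider the landscapes $V+t\cdot v$, $t\in\mathbb R^2$. The map $t\mapsto(\langle v_1,f\rangle,\langle v_2,f\rangle)$ has the negative definite Jacobian $-\langle v_i,\Pi v_j\rangle$, so it is injective. Its range has area at most $Cr^{6+2\alpha}$. By Eq. (16) and a change of variables,

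$$\operatorname{area}\{t:V+t\cdot v\in\mathcal A_b\}\le\frac{Cr^{6+2\alpha}}{r^{4\alpha}\theta_r^2}=C\frac{r^2}{R^2}. \tag{17}$$

Let $P$ be the law of the disorder. For $|t|\le1$ we construct laws $P_t$ such that, for a constant $b$,

$$\frac{dP_t}{dP}\,\frac{dP_{-t}}{dP}\ge\kappa,\qquad P_t(\mathcal A_1)\le P(V+t\cdot v\in\mathcal A_b)+Cr^{-3}. \tag{18}$$

The first property gives $P(\mathcal A_1)\le C\int P_t(\mathcal A_1)\,dt$. Equations (17) and (18), together with $r\ge R^{1/2}$, then prove Eq. (15).

In the Gaussian case, let $P_t$ be the law of $V+t\cdot v$ modulo constants. The first property in Eq. (18) follows from the Cameron–Martin formula, because $L^{-3}\sum_{k\ne0}|\hat v_i|^2/S\le C$. The second is immediate.

In the CIM, let $P_t$ have anion probabilities $c+p_y$, where $p=-\mathcal L(t\cdot v)/s$. This function is $O(r^{-3/2})$ and is supported on $O(r^3)$ cells. Hence $\sum p_y^2\le C$, which gives the first property.

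For the second, couple $m'\sim P_t$ to $m\sim P$ independently in each cell, with $\operatorname{Prob}(m'_y\ne m_y)=|p_y|$. Up to a constant,

$$V'=V+A(t\cdot v)+e,\qquad e=\sum_y(m'_y-m_y-p_y)K_y .$$

Each $e_x$ is a sum of bounded, centered, independent terms. Its variance is at most $C\rho_x^{-1/2}$, where $\rho_x=r+\operatorname{dist}(x,Q)$. For a sufficiently large constant $C_1$, Bennett's inequality gives

$$\operatorname{Prob}(|e_x|>C_1)\le C\rho_x^{-6}.$$

These probabilities sum to at most $Cr^{-3}$. Also $\|Av_i-v_i\|_\infty\le C$. Comparison now gives the second property in Eq. (18). ∎

### D. Proof of Theorem 3

Take $n$ collinear, equally oriented bonds whose centers are two sites apart. Let $X_i\in[0,1]$ be the acceptance probability of the forward jump across bond $i$, and set $X_i=0$ if that jump is impossible.

By Eq. (2), two such jumps at distance $d\le2n$ together cost $\Delta H_i+\Delta H_j+gI_d$, where

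$$I_d=2G(d)-G(d+1)-G(d-1)\longrightarrow-\frac2{d(d^2-1)}\qquad(L\to\infty).$$

So $I_d\le-d^{-3}$ for large $L$. We have $X_iX_j\le e^{-\Delta H_i-\Delta H_j}$, and the double jump is injective on configurations. Hence

$$\langle X_iX_j\rangle_\mu\le e^{gI_d}\le e^{-g/(2n)^3}.$$

Moreover $\sum X_i\le1+\sum_{i<j}X_iX_j$. This inequality is multilinear, so it suffices to check it on $\{0,1\}^n$.

Choose $n=\lfloor\frac12(g/\ln g)^{1/3}\rfloor$. The theorem is trivial if $n=0$. Otherwise the $n$ values of $J_{xy}$ sum to at most 2. Averaging over translations and directions gives $D_{AC}\le C/n$. ∎

## IV. Summary

Coulomb interaction and disorder do not combine into a super-Arrhenius law in either model. In the REM with $g\geq1$ the activation exponent is at most a constant times $\sigma+g$, and it is of exact order $\sigma$ when the disorder dominates.

The role of spatial correlation proposed by Reinisch and Heuer takes a quantitative form. In a landscape of bounded variance, weak repulsion changes the hopping rate by a bounded factor. In a Gaussian landscape of roughness $\alpha$, it replaces the vanishing rate $L^{-\alpha}$ by $g^{\alpha/(2-\alpha)}$. The CIM obeys the same law with $\alpha=\frac12$.

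Our constants are not optimized and do not predict the coefficients fitted at $L=20$. For the CIM we have matching bounds on $D_{AC}$, but not on $D_{DC}$. For $s\ge1$ the bound of Theorem 1(a) is best at $\Gamma_{cat}\asymp\Gamma_{stat}$, where the simulations place the maximum of $D_{DC}$. We have not proved that the maximum lies there.
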